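# A maximum-principle proof of the cusp profile at a nondegenerate cylindrical singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gang and Wang proved that at a generic $\mathbb S^1\times\mathbb R^3$ singularity of mean curvature flow, the final time slice is a radial graph of radius $(1+o(1))\,|x|/\sqrt{-2\log|x|}$. We give a short proof, valid for all cylinders, that starts from the definition of nondegeneracy on bounded sets of the rescaled flow. One explicit pair of barriers gives the sharp profile up to the singular time, without assuming that the surface is a graph. Graphicality then follows from pseudolocality.

## 1. Statement and background

Let $k,m\ge1$ and $n=k+m$. Write points as $X=(x,z)\in\mathbb R^k\times\mathbb R^{m+1}$. Let $(M_t)_{-T\le t<0}$ be a smooth, properly embedded mean curvature flow of hypersurfaces with bounded area ratios. This bound is automatic for closed hypersurfaces. It is also the standing assumption of [G], on which [GW] is based. The final slice $M_0$ is the set of limits of points $X_j\in M_{t_j}$ with $t_j\nearrow0$.

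Put $\tau=-\log|t|$. We make two assumptions.

**(H1)** As $t\nearrow0$, the surfaces $|t|^{-1/2}M_t$ converge smoothly on compact sets, with multiplicity one, to $\mathbb R^k\times\mathbb S^m_{\sqrt{2m}}$.

On each compact set they are therefore eventually radial graphs $\{(y,v(y,\omega,\tau)\,\omega)\}$, where $\omega\in\mathbb S^m$.

**(H2)** There is a constant $K$ such that, for every fixed $R$,
$$\limsup_{\tau\to\infty}\ \sup_{|y|=R,\ \omega}\big|\tau(v^2-2m)-mR^2\big|\le K .$$

For $|x|<1$ and $t\le0$ define
$$\ell(x)=\frac1{-2\log|x|},\quad \ell(0)=0,\qquad \rho(x,t)=\sqrt{2m|t|+m|x|^2\ell(x)} .$$

**Theorem.** *Assume* (H1) *and* (H2). *There are $0<\delta_0<\delta$ such that, for $-\delta_0^2<t\le0$,*
$$M_t\cap B_\delta\cap\{|x|<\delta_0\}=\{(x,u(x,\omega,t)\,\omega):\ |x|<\delta_0,\ \omega\in\mathbb S^m\}.$$
*Here $u(0,\omega,0)=0$, and $u$ is positive and smooth in $(x,\omega)$ wherever $(x,t)\ne(0,0)$. Moreover $u/\rho\to1$ as $(x,t)\to(0,0)$, uniformly in $\omega$. In particular,*
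$$u(x,\omega,0)=\frac{\sqrt m\,|x|}{\sqrt{-2\log|x|}}\,(1+o(1))\qquad\text{as }x\to0 .$$

**The case $(k,m)=(3,1)$ contains the main theorem of [GW].** The generic condition $b_1=b_2=b_3=1$ of that paper, restricted to a fixed ball $|y|\le R$, says that
$$v=\sqrt{\frac{2+y^TB(\tau)y}{2a(\tau)}}+O_R(\tau^{-2}),\qquad B=\tau^{-1}I+O(\tau^{-2}),\qquad a=\tfrac12+O(\tau^{-1}).$$
Hence $v^2=1/a+|y|^2/\tau+O_R(\tau^{-2})$, and (H2) holds with $K=\limsup\tau|1/a-2|$.

For general $k,m$, nondegeneracy is defined in [SX, SWX] by the expansion $v=\sqrt{2m}\,\big(1+\frac{|y|^2-2k}{4\tau}\big)+o(\tau^{-1})$ on bounded sets. This gives (H2) with $K=2km$.

### Previous proofs

The profile first appeared in the rotationally symmetric work of Angenent and Velázquez [AV]. Without symmetry, the proofs I know first extend the expansion of $v$, with derivative bounds, from bounded sets to balls of radius at least of order $\sqrt\tau$. They then apply pseudolocality. The extension is the hard part.

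- Gang and Wang [GW] treat $(k,m)=(3,1)$. They quote Gang's estimates on $|y|\lesssim\tau^{11/20}$ [G]. These are proved by modulation equations, weighted propagator estimates and a bootstrap.
- Sun, Wang and Xue [SWX, Theorem 1.1(vi)] treat all cylinders. They quote the $C^1$ normal form of Sun and Xue on $|y|\le L\sqrt\tau$, for every $L$ [SX]. That is proved by alternating Velázquez's Ornstein–Uhlenbeck regularization with pseudolocality. Their paper also treats weak flows and times $t>0$, which we do not consider.
- Székelyhidi [Sz] reproves estimates at radius $\sqrt\tau$ using a logarithmic Sobolev inequality. The recent paper [DHS] takes the final profile from [SWX].

### What is new

The new contribution is the proof, which neither quotes nor reproves these large-radius estimates. It uses no linearization, spectral theory or integral estimates.

The sharp asymptotics follow from a single application of the maximum principle, in the original variables and up to $t=0$ (Section 3). This step needs no gradient bound or graphicality outside a bounded region of the rescaled flow. So the usual coupled bootstrap between asymptotics and regularity disappears. Graphicality is deduced afterwards (Section 4), using only the standard pseudolocality and interior estimates that the earlier proofs also use.

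Some ingredients are familiar. Testing the flow against ambient functions such as $|z|^2-q(x,t)$ is the idea of Ecker's hyperboloid comparison [E]. Barriers near necks are used in [AV, ADS, CDS] to produce singularities from suitable initial data. Extending a graphical region and then recovering smallness is a standard scheme [CM, G, SX]. I have not found the barrier (3), or this derivation of the profile, in the literature.

Below, $c$ denotes constants depending only on $n$.

## 2. Localization

**Lemma 1.** *If $\delta$ is small, then $|z|\le|x|+4\sqrt{2n|t|}$ on $M_t\cap\overline B_\delta$ for all $t<0$.*

*Proof.* Let $X=(x,z)$ be such a point. We may assume $|X|>4\sqrt{2n|t|}$. Choose $s<t$ with $\sqrt{2n|s|}=|X|/4$. The closed ball of this radius about $X$ contains a point $(x',z')$ of $M_s$. Otherwise comparison with a shrinking sphere, which survives until time $0$, would give $X\notin M_t$.

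The point $(x',z')$ has norm at most $5\sqrt{2n|s|}$. Since $m<n$, (H1) gives $|z'|\le\sqrt{2n|s|}=|X|/4$ when $\delta$ is small. Thus $|z|\le|X|/2$, which implies $|z|\le|x|$. ∎

Write $\Sigma_t=M_t\cap B_\delta$. Lemma 1 and (H1) give $\Sigma_0\cap\{x=0\}=\{0\}$. They also show that, for each fixed $R$ and all $t<0$ close to $0$,
$$M_t\cap\overline B_\delta\cap\{|x|\le R\sqrt{|t|}\}\ \text{ is exactly the radial graph of }\sqrt{|t|}\,v\big(x/\sqrt{|t|},\omega,\tau\big).\tag{1}$$

## 3. The profile

**Proposition 2.** *If $\delta$ is small, then*
$$|z|/\rho(x,t)\to1\quad\text{as }(x,t)\to(0,0),\tag{2}$$
*uniformly over $(x,z)\in\Sigma_t$ with $t\le0$ and $(x,t)\neq(0,0)$.*

*Proof.* Fix $0<\varepsilon\le\frac16$. Define
$$\Psi=\frac{A|x|^8}{\rho^6},\qquad E=(\varepsilon|x|^2-C|t|)\,\ell+\rho^2\Psi,\qquad q_\pm=\rho^2\pm E .\tag{3}$$
We shall choose the constants so that
$$q_-<|z|^2<q_+\tag{4}$$
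on the set
$$U=\{(X,t):\ t_*\le t<0,\ X\in M_t\cap\overline B_\delta,\ |x|\ge R\sqrt{|t|}\}.$$
The term $\rho^2\Psi$ is negligible near the singular point, but for large $A$ it makes (4) trivial on the far boundary of $U$. We allow $q_-$ to be negative.

The constants are chosen in the order $C,\delta,R,t_*,A$, with $C$ and $\delta$ independent of $\varepsilon$. We always require $\delta\le\frac12$ and $\varepsilon R^2\ge C+K+1$. Then on $U$,
$$C|t|\le\varepsilon|x|^2,\qquad |x|^2\ell\le\rho^2\le\gamma|x|^2,\qquad\text{where }\gamma=\frac{2m}{R^2}+\frac m{-2\log\delta}.\tag{5}$$

**Step 1: derivatives of the barriers.** Since $\partial_t\rho^2=-2m$,
$$\partial_tE=C\ell+4m\Psi.\tag{6}$$

Consider positive functions $f$ that satisfy $|D_x^jf|\le cf/|x|^j$ for $j=1,2$. On $0<|x|\le\frac12$, these include $1$, $|x|$ and $-\log|x|$. The property is preserved by products and reciprocals. It is also preserved by positive linear combinations, with $c$ independent of the coefficients. It therefore holds for $|x|^2\ell$, $C|t|\ell$ and $\rho^2\Psi$, with $c$ independent of $A,C,t$.

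By (5), it follows that $|D_x^jq_\pm|\le c\,(|x|^2\ell+\rho^2\Psi)/|x|^j$. Using (5) again,
$$|D_x^2q_\pm|\le c\,(\ell+\gamma\Psi),\qquad |D_xq_\pm|^2\le c\rho^2(\ell+\gamma\Psi^2).\tag{7}$$

**Step 2: there is no first interior contact.** Along the flow, an ambient function $F(X,t)$ satisfies
$$\Big(\frac d{dt}-\Delta_{M_t}\Big)F=\partial_tF-\operatorname{tr}_{TM_t}D^2F .$$
If $\nu=(\nu_x,\nu_z)$ is the unit normal, then $\operatorname{tr}_{TM_t}D^2|z|^2=2(m+1)-2|\nu_z|^2=2m+2|\nu_x|^2$. Hence
$$\Big(\frac d{dt}-\Delta_{M_t}\Big)(|z|^2-q_\pm)=\mp\,\partial_tE-2|\nu_x|^2+\operatorname{tr}_{TM_t}D^2q_\pm .\tag{8}$$

Suppose that (4) fails for the first time at a point with $t>t_*$, $|X|<\delta$ and $|x|>R\sqrt{|t|}$.

If $|z|^2=q_+$ there, then (8) is nonnegative, so $\partial_tE\le c|D_x^2q_+|$.

If $|z|^2=q_-$ there, then (8) is nonpositive, so $\partial_tE\le c|D_x^2q_-|+2|\nu_x|^2$. We bound the last term in two cases.

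- If $\Psi\ge\frac23$, then $2|\nu_x|^2\le2\le3\Psi$.
- If $\Psi<\frac23$, then $|z|^2=q_-\ge(1-\varepsilon-\Psi)\rho^2\ge\rho^2/6$. At the contact point the gradient $(-D_xq_-,2z)$ is normal to $M_t$. By (7), $|\nu_x|^2\le|D_xq_-|^2/(4|z|^2)\le c\,(\ell+\gamma\Psi)$.

In every case, (6) and (7) give
$$C\ell+4\Psi\le c_0\ell+(3+c_0\gamma)\Psi ,$$
where $c_0$ depends only on $n$. Take $C=c_0+1$. Then take $\delta$ small and $R$ large, so that $c_0\gamma\le1$. The inequality is now impossible, whatever the value of $A>0$.

**Step 3: the boundary of $U$.** On $|x|=R\sqrt{|t|}$ we have $1/\ell=\tau-2\log R$. By (1) and (H2), as $t\nearrow0$,
$$\frac{\big||z|^2-\rho^2\big|}{|t|\,\ell}=\Big|\frac{v^2-2m}{\ell}-mR^2\Big|\le K+o(1).$$
On the same set, $E/(|t|\ell)\ge\varepsilon R^2-C\ge K+1$. So we can fix $t_*<0$, independently of $A$, such that (4) holds on this part of the boundary. We also require $4\sqrt{2n|t_*|}\le\delta/3$.

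On the rest of the parabolic boundary, $|x|$ is bounded away from zero. Indeed, $|x|\ge R\sqrt{|t_*|}$ when $t=t_*$, and Lemma 1 gives $|x|\ge\delta/3$ when $|X|=\delta$. So $|x|^8/\rho^4$ has a positive lower bound there, while $\big||z|^2-\rho^2\big|$ is bounded. Since $E\ge A|x|^8/\rho^4$, a large $A$ makes (4) hold there too.

**Step 4: conclusion.** The set $U\cap\{t\le t'\}$ is compact for each $t'<0$, so Steps 2 and 3 prove (4) on all of $U$. With (5), this gives
$$\Big|\frac{|z|^2}{\rho^2}-1\Big|\le\varepsilon+\Psi\le\varepsilon+A|x|^2(-2\log|x|)^3 .$$
The estimate passes to the limit at the points of $\Sigma_0$ with $x\ne0$. Its last term tends to $0$ as $x\to0$.

In the remaining region $|x|\le R\sqrt{|t|}$, (1) and (H1) give $|z|^2/\rho^2\to1$ directly. Since $\varepsilon$ was arbitrary, (2) follows. ∎

## 4. Graphicality

It remains to show that $\Sigma_t$ is a radial graph near the origin. For a point $P$ and a unit vector $e$, let
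$$Z_r(P,e)=\{P+\zeta+\sigma e:\ \zeta\perp e,\ |\zeta|<r,\ |\sigma|<r\}.$$
We say that $M$ *is a graph in* $Z_r(P,e)$ if $M\cap Z_r(P,e)=\{P+\zeta+f(\zeta)e:\ \zeta\perp e,\ |\zeta|<r\}$ for some function $f$. We use the following standard result.

**Pseudolocality** ([INS, Theorem 1.5], with the interior estimates of [EH]). *There are $\lambda,\beta\in(0,1)$ and $c_1$, depending only on $n$ and the area ratio bound, with the following property. Let $s<0$ and $P\in M_s$. Suppose $M_s$ is a graph in $Z_r(P,e)$ with Lipschitz constant less than $\lambda$. If $t\le0$ and $0<t-s\le\beta^2r^2$, then $M_t$ is a smooth graph in $Z_{\beta r}(P,e)$, with $|D^2f|\le c_1/\sqrt{t-s}$.*

The endpoint $t=0$ is allowed because the interior estimates bound all derivatives of $f$ uniformly as $t\nearrow0$.

Fix a small $\eta\le1/(2m)$, depending only on $n$ and $\lambda$, and put $h=\beta^2\eta^2$. Call $(x,t)\ne(0,0)$, with $t\le 0$, **good** if for every $\omega\in\mathbb S^m$:

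- the ray $\{(x,\sigma\omega):\sigma\ge0\}$ meets $\Sigma_t$ exactly once;
- $\Sigma_t$ is smooth near that point, and its normal line there makes an angle at most $\eta$ with $(0,\omega)$.

Otherwise call $(x,t)$ **bad**.

**Lemma 3.** *Let $(x_0,t)\ne(0,0)$ be sufficiently close to $(0,0)$, with $t\le0$. Put $r=\rho(x_0,t)$ and $s=t-hr^2$. If $(x,s)$ is good whenever $|x-x_0|\le r$, then $(x_0,t)$ is good.*

*Proof.* Here $o(\cdot)$ refers to $(x_0,t)\to(0,0)$ and is uniform in $\omega$. We have $|D_x\rho|\le c|x|\ell/\rho\le c\sqrt\ell\to0$. So, over $|x-x_0|\le r$, Proposition 2 gives
$$|z|=r+o(r)\ \text{ on }\Sigma_t,\qquad |z|=r\sqrt{1+2mh}+o(r)\ \text{ on }\Sigma_s.\tag{9}$$
Fix $\omega$ and put $e=(0,\omega)$. Let $P$ be the point of $\Sigma_s$ on the ray over $x_0$ in direction $\omega$.

*Pseudolocality applies.* By assumption, over $|x-x_0|<r$ the surface $\Sigma_s$ is the zero set of $G=|z|-u(x,z/|z|)$, where $u$ is smooth and $|D_xu|+|\nabla_{\mathbb S^m}u|/u\le c\eta$. On the convex set $Z_{\eta r}(P,e)$, both $|z|$ and $u$ lie between $r/2$ and $2r$, and $z/|z|$ is within $c\eta$ of $\omega$. Hence $|DG-e|\le c\eta$ there.

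Since $G(P)=0$, it follows that $M_s$ is a graph in $Z_{\eta r}(P,e)$ with Lipschitz constant at most $c\eta<\lambda$. As $t-s=\beta^2(\eta r)^2$, pseudolocality shows that $M_t$ is the graph of a smooth function $f$ in $Z=Z_{\beta\eta r}(P,e)$, with $|D^2f|\le c_1/(\sqrt h\,r)$.

*The ray meets $\Sigma_t$ once.* The ray contains the axis of $Z$, so it meets $\Sigma_t$ exactly once inside $Z$. By (9), every point of $\Sigma_t$ on the ray is within $(mh+o(1))r$ of $P$. Since $mh\le\beta\eta/2$, every such point lies in $Z$.

*The angle is small.* Let $g$ be the function whose graph in $Z$ is the round cylinder $|z|=r$. Then $Dg(0)=0$ and $|D^2(f-g)|=O(1/r)$. Also $\sup|f-g|=o(r)$ by (9). For $0<\kappa<\beta\eta$, Taylor's formula gives
$$|Df(0)|\le\frac{2\sup|f-g|}{\kappa r}+\kappa r\sup|D^2(f-g)|=\frac{o(1)}\kappa+O(\kappa).$$
Choose $\kappa$ small, and then $(x_0,t)$ close to $(0,0)$. This gives $|Df(0)|\le\eta$. ∎

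**Proof of the Theorem.** We claim that every $(x_0,t_0)$ with $t_0\le0$ and $d=|x_0|+\sqrt{|t_0|}$ positive and small is good.

Suppose that $(x_0,t_0)$ is bad. As long as the points stay near $(0,0)$, Lemma 3 produces successive bad points $(x_j,t_j)$ with
$$|t_{j+1}|=|t_j|+h\rho_j^2,\qquad|x_{j+1}-x_j|\le\rho_j,\qquad\text{where }\rho_j=\rho(x_j,t_j).$$
Since $|t_j|\le\rho_j^2/2$ and $h\le\frac12$, we have $|t_{j+1}|\le\rho_j^2$. Therefore
$$h\rho_j^2=|t_{j+1}|-|t_j|\le2\rho_j\big(\sqrt{|t_{j+1}|}-\sqrt{|t_j|}\big).$$
Dividing by $h\rho_j$ and summing gives
$$|x_j|\le d+\frac2h\sqrt{|t_j|}.\tag{10}$$

Stop at the first $j$ with $\sqrt{|t_j|}\ge d$. By (10) and the recursion, all points up to and including this one satisfy $|x_j|+\sqrt{|t_j|}=O(d)$, with a constant depending only on $n$ and $h$. So for small $d$, Lemma 3 applies at every step. The process does stop, because $t_1<0$ and $|t_{j+1}|\ge(1+2h)|t_j|$.

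At the last point, (10) gives $|x_j|\le(1+2/h)\sqrt{|t_j|}$. By (H1) and (1), with the fixed radius $R=1+2/h$, such a point is good when $d$ is small. This contradiction proves the claim.

By the claim and the implicit function theorem, $\Sigma_t$ is a smooth radial graph over all $(x,t)\ne(0,0)$ near $(0,0)$. We also know that $\Sigma_0\cap\{x=0\}=\{0\}$. Finally, Proposition 2 gives $u/\rho\to1$, and $\rho(x,0)=\sqrt m\,|x|/\sqrt{-2\log|x|}$. ∎
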